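# A proof of the Alon–Shikhelman conjecture on additive approximation of generalized Turán problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For graphs $G,T$ and a family $\mathcal F$, let $\operatorname{ex}(G,T,\mathcal F)$ be the largest number of copies of $T$ in an $\mathcal F$-free subgraph of $G$. Alon and Shikhelman conjectured that this number is NP-hard to approximate within $v(G)^{v(T)-\varepsilon}$ whenever $T$ has an edge and no member of $\mathcal F$ is contained in a blow-up of $T$. Chen, He, Li, Ma and Xie recently proved this for bipartite and complete multipartite $T$, and for several further pairs $(T,\mathcal F)$. Gishboliner, Levanzov and Shapira independently proved it for cliques $T$ and finite $\mathcal F$. We prove the conjecture for every $T$ and every family $\mathcal F$, finite or infinite. The main new step is a gadget with exactly two optimal states, obtained from a variational argument and the independence of rooted homomorphism counts.

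## 1. Introduction

An edge-deletion problem asks how many edges must be removed from a graph to give it a prescribed property. Yannakakis [Yan] asked for hardness theorems covering whole classes of such problems. Alon, Shapira and Sudakov [ASS] supplied one: if $\mathcal F$ has no bipartite member, then the deletion distance of an $n$-vertex graph from being $\mathcal F$-free is NP-hard to approximate within $n^{2-\varepsilon}$.

Alon and Shikhelman [AS22] considered the version in which one preserves copies of a fixed graph $T$ rather than edges. Let $\operatorname{ex}(G,T,\mathcal F)$ be the maximum number of copies of $T$ in a subgraph of $G$ containing no member of $\mathcal F$. Let $\operatorname{ex}'(G,T,\mathcal F)$ be the same maximum over spanning subgraphs. Only $G$ is part of the input.

If some $F\in\mathcal F$ lies in a blow-up of $T$, then both numbers are $O(n^{v(T)-\nu})$ for some $\nu>0$, so approximation is trivial. Alon and Shikhelman predicted that all other cases are hard.

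**Conjecture 1.1** ([AS22]). *If $e(T)>0$, $\mathcal F$ is nonempty, and no member of $\mathcal F$ is a subgraph of a blow-up of $T$, then for every $\varepsilon>0$ it is NP-hard to approximate $\operatorname{ex}(G,T,\mathcal F)$ within $v(G)^{v(T)-\varepsilon}$.*

The case $T=K_2$ is the theorem of [ASS], and [AS22] treats the case where $T$ and the forbidden graph are cliques. The closest earlier work is that of Chen, He, Li, Ma and Xie [CHLMX]. With $k=\min_{F\in\mathcal F}\chi(F)$, they proved the conjecture in each of the following cases:

- $T$ is bipartite or complete multipartite;
- $T$ and some edge contraction of $T$ are $(k-1)$-colorable, which holds if $k\ge\chi(T)+2$;
- $k>\omega(T)$ and all members of $\mathcal F$ contain $K_k$.

Gishboliner, Levanzov and Shapira [GLS] independently settled the case where $T$ is a clique and $\mathcal F$ is finite. The general cases $k=\chi(T)+1$ and $k\le\chi(T)$ were left open in [CHLMX]. A small example outside all these results is $T=C_7$, $\mathcal F=\{C_5\}$.

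We prove the whole conjecture.

**Theorem 1.2.** *Let $T$ be a graph with an edge, let $\mathcal F$ be a nonempty family none of whose members is a subgraph of a blow-up of $T$, and let $\varepsilon>0$. Then it is NP-hard to approximate either $\operatorname{ex}(G,T,\mathcal F)$ or $\operatorname{ex}'(G,T,\mathcal F)$ within an additive error of $v(G)^{v(T)-\varepsilon}$.*

Section 2 states two theorems about connected graphs and outlines their proofs. Section 3 collects tools and deduces Theorem 1.2 from those two theorems, which are proved in Sections 4 and 5. Section 6 contains final remarks.

## 2. Terminology and proof sketch

We write $G\to H$ if there is a homomorphism from $G$ to $H$, and call $G,H$ *equivalent* if also $H\to G$. Thus $F$ lies in a blow-up of $T$ exactly when $F\to T$. We write $G\cup H$ for a disjoint union and $G(b)$ for the blow-up of $G$ with clusters of size $b$.

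A *weighted graph* has positive vertex weights and edge weights in $(0,1]$; weight zero means absence. The weight of a homomorphism from $U$ is the product of the weights of the images of all vertices and edges of $U$. The sum of these weights is $\hom(U,\cdot)$.

**Definition 2.1.** A pair $(\mathcal T,\mathcal C)$ is *admissible* if:

- $\mathcal T$ is a finite nonempty list, possibly with repetitions, of pairwise equivalent connected graphs, all of the same order $t\ge2$;
- $\mathcal C$ is a class of graphs that contains the members of $\mathcal T$, omits some graph, and contains $G$ whenever $G\to H\in\mathcal C$.

Put $\Phi(G)=\sum_{U\in\mathcal T}\hom(U,G)$. The pair is *hard* if there is a finite family $\mathcal O$, disjoint from $\mathcal C$, for which it is NP-hard to distinguish the following cases, given a graph $Z$ and a rational $L\ge0$.

- **(Y)** Some spanning subgraph $J\in\mathcal C$ of $Z$ has $\Phi(J)\ge L+1$.
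- **(N)** For every $b$, each spanning subgraph $J$ of $Z(b)$ that receives no homomorphism from a member of $\mathcal O$ has $\Phi(J)\le b^tL$.

An inverse-polynomial gap suffices in this definition, since blowing up $Z$ enlarges the gap.

**Theorem 2.2.** *An admissible pair is hard if the members of $\mathcal T$ map to a complete graph in $\mathcal C$.*

**Theorem 2.3.** *An admissible pair is hard if the members of $\mathcal T$ map to no complete graph in $\mathcal C$.*

### 2.1. Proof sketch

Both reductions use a heavy *base*, whose edges are too valuable to delete, and *light* vertices, each of which must give up some of its edges to the base. We arrange that a light vertex has exactly two best choices. Homomorphisms through two light vertices then make the choices interact. A two-valued choice with a frustrating interaction is also the usual source of hardness for valued constraint satisfaction; see [TZ].

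For Theorem 2.2 the base is a blow-up of a largest clique in $\mathcal C$, and we reduce from Minimum Bisection. A complete multipartite base was already used in [AS22].

For Theorem 2.3 we take a smallest homomorphic image of $U\in\mathcal T$ in $\mathcal C$. It has two nonadjacent vertices, and they cannot be merged within $\mathcal C$. Maximizing a weighted homomorphism count turns this into a tie between two choices, with a negative interaction. The difficulty is that a cluster of light vertices may split between the two choices. We overcome it by building two slightly different clusters whose only optimal states are $(1,0)$ and $(0,1)$. Weak couplings between such pairs encode Max-Cut.

The final passage to $\mathcal F$-free subgraphs follows the random-transversal argument of [CHLMX], with several vertices sampled from each cluster.

## 3. Preliminaries

We use the following published results.

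**Lemma 3.1** ([AS16, Proposition 2.1]). *If $F\to H$, there is $\nu>0$ such that every $F$-free graph on $N$ vertices contains $O(N^{v(H)-\nu})$ copies of $H$.*

Let $\operatorname{cut}(G)$ be the size of a maximum cut of $G$.

**Lemma 3.2.** *Let the input be an $n$-vertex graph $G$ and an integer $m$.*

1. ([GJS]) *For even $n$, it is NP-hard to decide whether $G$ has a bisection with at most $m$ crossing edges.*
2. ([PY, ALMSS]; see also [AK]) *There are constants $\Delta,\gamma>0$ such that, for $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish $\operatorname{cut}(G)\ge m$ from $\operatorname{cut}(G)\le m-\gamma n$.*

A bipartite graph on $(X,Y)$ is *$(p,\rho)$-uniform* if $|e(X',Y')-p|X'||Y'||\le\rho|X||Y|$ for all $X'\subseteq X$ and $Y'\subseteq Y$. Random graphs show that such graphs exist when $X,Y$ are large, and uniformity is preserved by equal-size blow-ups. The next statement is the standard counting lemma; see [Lov].

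**Lemma 3.3.** *Choose vertices independently and uniformly from specified sets. Consider the expectation of a product of $[0,1]$-valued factors, each depending on one or two of the choices, with at most one factor for each pair. Replacing the adjacency indicator of a $(p,\rho)$-uniform graph by $p$ changes the expectation by at most $\rho$.*

*Proof.* Fix all choices except the two in question. The other factors then have the form $f(x)g(y)$. The error is bilinear in $f,g$, so it is largest for indicator functions. ∎

We also need a rounding inequality.

**Lemma 3.4.** *Let $I$ be a random subset of a finite set, with elements included independently. For $\alpha=1,2$, let $E_\alpha$ be an event on which $I$ contains a fixed set $N_\alpha$ but does not contain $N_{3-\alpha}$. Let $r$ be the probability that neither event occurs. Then the likelier event fails with probability at most $4r$.*

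*Proof.* Say $\Pr[E_1]\ge\Pr[E_2]$. If $\Pr[E_1]<1/3$, then $r>1/3$ and we are done. Otherwise
$$\tfrac13\Pr[E_2]\le\Pr[I\supseteq N_1]\Pr[I\supseteq N_2]\le\Pr[I\supseteq N_1\cup N_2]\le r.\qquad∎$$

**Proposition 3.5.** *Theorems 2.2 and 2.3 imply Theorem 1.2.*

*Proof.* Let $T_1,\dots,T_\ell$ be the components of $T$, and put $v=v(T)$. Choose $T_1$ maximal in the homomorphism order, and of smallest order $t$ among the components equivalent to it. Then $t\ge2$. Let $T^-$ be the union of the components not equivalent to $T_1$. We have $T_1\not\to T^-$, and $T^\circ=T_1\cup T^-$ is equivalent to $T$. Put
$$\mathcal C=\{G:\ F\not\to G\cup T^\circ\text{ for all }F\in\mathcal F\}.$$
List each $t$-vertex component $T_i$ equivalent to $T_1$ exactly $m_0/\hom(T_i,T_1)$ times, where $m_0$ is a common multiple of these denominators. This gives an admissible pair $(\mathcal T,\mathcal C)$, which is hard by assumption. For each $O\in\mathcal O$ fix $F_O\in\mathcal F$ with $F_O\to O\cup T^\circ$.

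Given $(Z,L)$, put $z=v(Z)$. We choose $\Lambda,b,B$, in this order, as sufficiently large powers of $z+1$. Let $Y$ be the blow-up of $T^\circ$ with clusters of size $\Lambda$ on $T_1$ and size $\Lambda^{t+1}$ on $T^-$. The number $y_i=\hom(T_i,Y)$ equals $\Lambda^t\hom(T_i,T_1)$ for the listed components, and is at least $\Lambda^{t+1}$ for the others.

The host is $G^*=(Z\cup Y)(B)$; let $N$ be its order. Put $A=B^v\prod_i y_i$. A subgraph $J$ of $G^*$, with parts $J_Z$ and $J_Y$, satisfies
$$\frac{\hom(T,J)}A=\prod_i\frac{\hom(T_i,J_Y)+\hom(T_i,J_Z)}{B^{v(T_i)}y_i}\le1+\frac{\Phi(J_Z)}{m_0B^t\Lambda^t}+O\!\left(\frac{z^v}{\Lambda^{t+1}}\right).\tag{3.1}$$
If $J_Y=Y(B)$, the first two terms on the right are also a lower bound. In case (Y) we therefore obtain an $\mathcal F$-free spanning subgraph with
$$\hom(T,J)\ge A\left(1+\frac{L+1}{m_0\Lambda^t}\right).$$

Now assume (N), and let $J$ be $\mathcal F$-free with $\hom(T,J)\ge A$. By the product in (3.1), $J_Y$ retains all but an $O(z^v\Lambda^{-t})$ fraction of the homomorphisms from each $T_i$ to $Y(B)$. For a component of $T^\circ$, the homomorphisms sending each vertex to its own cluster form a constant fraction of these. Hence a random transversal of the clusters of $T^\circ$ spans all edges of $T^\circ$ in $J$ with probability at least $1/2$.

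Independently, sample $b$ vertices with replacement from each cluster of $Z(B)$. Their adjacencies in $J$ define a spanning subgraph $J'$ of $Z(b)$. Suppose $O\to J'$ for some $O\in\mathcal O$, and the transversal succeeds. Then the sampled vertices contain a subgraph of $J$ that is a homomorphic image of $F_O$; isolated vertices of $F_O$ can be sent to an end of an edge.

By Lemma 3.1, $J$ has $O(N^{f-\nu})$ copies of each such image on $f$ vertices. Each copy is sampled with probability at most $(b/B)^f$. Consequently
$$\Pr[O\to J'\text{ for some }O\in\mathcal O]\le(bN/B)^{O(1)}B^{-\nu}.$$
Counting only homomorphisms that are injective into $Z(b)$ gives
$$\mathbb E\,\Phi(J')/b^t\ge\Phi(J_Z)/B^t-O(z^t/b).$$
Since $N/B$ is polynomial in $z$ and independent of $B$, (N) now gives $\Phi(J_Z)/B^t\le L+1/4$. By (3.1),
$$\hom(T,J)\le A\left(1+\frac{L+1/2}{m_0\Lambda^t}\right).$$

The two cases differ by at least $B^v/(2m_0)$. Only $O(N^{v-1})$ homomorphisms are noninjective, and each copy of $T$ accounts for $|\operatorname{Aut}(T)|$ injective ones. For $B$ large enough, the gap in the number of copies exceeds $2N^{v-\varepsilon}$. As $\operatorname{ex}'\le\operatorname{ex}$, approximating either parameter distinguishes (Y) from (N). ∎

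## 4. Proof of Theorem 2.2

Let $K_q$ be the largest complete graph in $\mathcal C$, and put $\mathcal O=\{K_{q+1}\}$.

### 4.1. Two best choices

Let $P(w)$ be the value of $\Phi$ on $K_q$ with vertex weights $w$. For $I\subseteq[q]$, add a vertex of weight one joined to $I$, and let $g_I(w)$ be the contribution to $\Phi$ of the homomorphisms using it exactly once. Then $g_{[q]\setminus\{j\}}=\partial_jP$. Put $N_\alpha=[q]\setminus\{\alpha\}$ for $\alpha=1,2$.

For a small rational $\sigma>0$, put $w(s)=(s,\sigma-s,1,\dots,1)$ and $\psi(s)=P(w(s))$. The difference $\psi(s)-\psi(0)$ is the weight of the colorings having an edge with colors $1,2$. It vanishes at $s=0,\sigma$ and is positive in between. Fix a maximizer $s^*\in(0,\sigma)$ of $\psi$ on $[0,\sigma]$.

**Lemma 4.1.** *If $\sigma$ is small, the only maximizers of $g_I(w(s^*))$ over proper subsets $I\subset[q]$ are $N_1$ and $N_2$.*

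*Proof.* At $w(s^*)$ we have $\partial_1P=\partial_2P$. Proper subsets of $N_\alpha$ give smaller values, since every pair of colors occurs on an edge of some coloring. It remains to show $\partial_jP<\partial_1P$ for $j\ge3$.

If the members of $\mathcal T$ are not $(q-2)$-colorable, each coloring uses color $1$ or $2$. Then
$$\sigma\,\partial_1P=w_1\partial_1P+w_2\partial_2P\ge P\ge\partial_jP/t,$$
so $\sigma<1/t$ suffices.

Otherwise let $\sigma\to0$. The limit of $\partial_1P$ counts the triples consisting of $U\in\mathcal T$, a vertex $u$, and a coloring of $U-u$ by $\{3,\dots,q\}$. The limit of $\partial_jP$ counts only those in which no neighbor of $u$ has color $j$, and this is a proper subset. ∎

### 4.2. The construction

Fix a small rational $\mu>0$. As $\psi$ is a nonconstant polynomial of degree at most $t$, we may assume
$$\psi(s^*)-\psi(s)\ge c|s-s^*|^t\qquad(|s-s^*|\le\mu).\tag{4.1}$$
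Let $(G,m)$ be an instance of Lemma 3.2(1), with $n$ large and $m\le n^2$. Put $\zeta=n^{-3t}$. Compute a multiple $s_0$ of $\zeta^2$ within $\zeta^2$ of the fixed algebraic number $s^*$.

The base is complete $q$-partite. Its parts $V_1,\dots,V_q$ have weights
$$s_0-\mu/2,\quad\sigma-s_0-\mu/2,\quad1,\dots,1.$$
For each $i\in V(G)$, add an independent set $X_i$ of light vertices of total weight $\mu/n$, joined to the whole base. It contains disjoint subsets $X_{ij}$, for $j\ne i$, of weight $\zeta$ each. Join distinct sets $X_i,X_j$ completely, but omit all edges between $X_{ij}$ and $X_{ji}$ when $ij\in E(G)$.

Clearing denominators gives a graph $Z$ of polynomial size. We evaluate $\Phi$ on subgraphs of $Z(b)$ with the weights above, spread evenly over the vertices of each set.

**Lemma 4.2.** *Let $\mu$ be sufficiently small, independently of $G$, and let $J$ be a $K_{q+1}$-free spanning subgraph of $Z(b)$. Give $V_j$ color $j$. The light vertices can be colored by $1,2$ so that the graph $J'$ of all edges of $Z(b)$ between different colors has $\Phi(J')\ge\Phi(J)$.*

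*Proof.* The positive constants $c,C$ below do not depend on $\mu$, $G$ or $b$. Let $\omega$ be the sum, over pairs of base parts, of the proportion of edges missing from $J$.

For a light vertex $z$, choose a random vertex of each $V_j$. Let $I(z)$ be the set of $j$ for which that vertex is adjacent to $z$ in $J$. Since $J$ is $K_{q+1}$-free, $\Pr[I(z)=[q]]\le\omega$. Give $z$ the color $\alpha$ for which $I(z)=N_\alpha$ is likelier. Put
$$r(z)=\Pr[I(z)\notin\{N_1,N_2\}],$$
and let $\bar r$ be the weighted sum of $r(z)$ over all light vertices. By Lemma 3.4, $\Pr[I(z)\ne N_\alpha]\le4r(z)$.

Among homomorphisms avoiding the light vertices, $J'$ gains at least $c\omega$ over $J$.

Consider those that send exactly one vertex to the light part, namely to $z$. Per unit weight of $z$, they contribute at most $\mathbb E\,g_{I(z)}$ in $J$, with $g$ evaluated at the base weights. These weights are within $O(\mu)$ of $w(s^*)$. Lemma 4.1 therefore gives
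$$\mathbb E\,g_{I(z)}\le g_{N_\alpha}-(c-C\mu)r(z)+C\omega.$$

Finally, consider a homomorphism into $J$, but not into $J'$, that sends at least two vertices to the light part. It uses a monochromatic edge. Those using an edge from a light vertex to the base part of its own color contribute at most $C\mu\bar r$. If $zz'\in E(J)$ is a monochromatic light edge, its common neighborhood contains no $K_{q-1}$. A random transversal of the other $q-1$ base parts then shows that
$$4r(z)+4r(z')+\omega\ge1.$$
Homomorphisms using such edges thus contribute at most $C\mu(\bar r+\omega)$.

Altogether, $\Phi(J')-\Phi(J)\ge(c-C\mu)(\omega+\bar r)\ge0$. ∎

### 4.3. Finishing the proof

Take a coloring as in Lemma 4.2, and let $s$ be the total weight of color $1$. The complete $q$-partite graph on its color classes has value $\psi(s)$.

Let $\beta(s)$ be the weight of the homomorphisms through a given edge between colors $1$ and $2$, counted once for each edge of $U$ sent there and divided by the weights of its ends. This is a polynomial, positive on the range of $s$. Suppose we remove such edges, of total weight $e$ and maximum weighted degree $d$; here an edge is weighted by the product of the weights of its ends. The loss is at most $\beta(s)e$, and by inclusion–exclusion it is at least
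$$\max\{\beta(s)e/t^2,\ \beta(s)e(1-O(d+e))\}.\tag{4.2}$$

A bisection with at most $m$ crossing edges gives a $q$-colorable subgraph of value at least $\psi(s_0)-\beta(s_0)\zeta^2m$.

Conversely, suppose $\Phi(J')\ge\psi(s_0)-\beta(s_0)\zeta^2(m+\frac12)$. Let $e_1$ be the weight of the differently colored pairs inside the sets $X_i$. By (4.1) and (4.2),
$$|s-s^*|=O(n^{-5}),\qquad e_1=O(n^2\zeta^2).$$
The minority colors in the sets $X_i$ thus have total weight $O(n^3\zeta^2)$. It follows that the majority colors define a bisection of $G$. Let it have $m'$ crossing edges.

The omitted edges between sets $X_{ij},X_{ji}$ whose ends have different colors have weight $m'\zeta^2+O(n^3\zeta^3)$ and maximum weighted degree at most $\zeta$. Since $\psi(s)\le\psi(s^*)\le\psi(s_0)+O(\zeta^4)$, (4.2) gives
$$\Phi(J')\le\psi(s_0)-\beta(s_0)\zeta^2(m'-o(1)).$$
Hence $m'\le m$. This is an inverse-polynomial gap, and Theorem 2.2 follows. ∎

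## 5. Proof of Theorem 2.3

Throughout this section $U$ ranges over $\mathcal T$, and $\Gamma(u)$ denotes a neighborhood in $U$.

### 5.1. The template

An edge of a graph is *covered* if it is the image of an edge under a homomorphism from some $U$. Choose $H\in\mathcal C$ of smallest order with $U\to H$, and delete its uncovered edges. By hypothesis, $H$ has distinct nonadjacent vertices $a,b$. Put $S=V(H)\setminus\{a,b\}$.

Consider the graphs $M\in\mathcal C$ that contain $H$ and have all their edges covered. A *placement* is a triple $(U,u,\varphi)$ with $\varphi:U-u\to M$ and $\varphi(\Gamma(u))\subseteq S$. The set $\varphi(\Gamma(u))$ is its *role*. A subset of $S$ is *held* if it lies in the neighborhood of a vertex of $M$.

Fix such an $M$ maximizing the number of roles plus the number of held sets. Both families grow with $M$, so no eligible supergraph of $M$ has a new role or a new held set. An *option* is a held set that is a union of roles. We write $M+I$ for $M$ with a new vertex joined to $I$.

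A *double placement* $(U,u,v,\varphi)$ consists of distinct nonadjacent vertices $u,v$ and a homomorphism $\varphi:U-u-v\to M$ such that $D_u=\varphi(\Gamma(u))$ and $D_v=\varphi(\Gamma(v))$ lie in $S$. It determines a graph $M_\varphi$ as follows. Put $D_0=\varphi(\Gamma(u)\cap\Gamma(v))$. Blow up each $j\in D_v\setminus D_0$ into two vertices $j,j'$. Then add a vertex $x$ joined to $D_u$, and a vertex $x'$ joined to $D_0$ and to all the vertices $j'$.

**Lemma 5.1.**

1. *No $U$ maps to $M[S]+N$ for an option $N$. The sets $N_H(a)$ and $N_H(b)$ are options, and adding a vertex for each of them to $M[S]$ gives a graph containing $H$.*
2. *If $I$ is a union of roles but not an option, then $M+I\notin\mathcal C$.*
3. *If $D_u$ is not a role, then $M_\varphi\notin\mathcal C$.*

*Proof.* (1) The graph $M[S]+N$ maps to $M$ and has fewer vertices than $H$. The sets $N_H(a),N_H(b)$ are held, and they are unions of roles because all edges of $H$ are covered.

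(2) All edges of $M+I$ are covered, and $I$ is a new held set in it.

(3) Send $u,v$ to $x,x'$. Send each $w\in\Gamma(v)$ with $\varphi(w)\notin D_0$ to $\varphi(w)'$, and every other $w$ to $\varphi(w)$. This homomorphism covers all edges at $x$ and $x'$, and makes $D_u$ a role of $M_\varphi$. Every other edge lies in a copy of $M$, so it is covered as well. Maximality of $M$ gives the assertion. ∎

Let $\mathcal O$ be the finite family of graphs excluded from $\mathcal C$ by (2) and (3).

### 5.2. Regions and branches

A *region* is a weighted graph $R$ with a homomorphism to $M$, called its coloring. An *attachment* is a function $y:V(R)\to[0,1]$ supported on vertices with colors in $S$. To attach a new vertex by $y$ is to join it to each $w$ with weight $y(w)$. We write $\theta R$ for $R$ with its vertex weights multiplied by $\theta$.

A *branch* is an isomorphism type of connected graph $K$ on fewer than $t$ vertices, with a coloring $K\to M$ and a nonempty set of marked vertices whose colors lie in $S$. Let $h_K(R,y)$ be the total weight of the color-preserving homomorphisms $K\to R$, with an additional factor $y$ at the image of each marked vertex.

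The vector $h(R,y)=(h_K(R,y))_K$ is additive under disjoint unions, and $h_K(\theta R,y)=\theta^{v(K)}h_K(R,y)$. The following is a colored, rooted form of a theorem of Erdős, Lovász and Spencer [ELS].

**Lemma 5.2.** *The set of all vectors $h(R,y)$ has a nonempty interior $\Omega$, and $0$ lies in the closure of $\Omega$.*

*Proof.* Take a branch $K'$ as the region. Give it variable vertex and edge weights, and a variable attachment supported on its marks. The product of all these variables occurs in $h_K$ only when $K=K'$. Hence the functions $h_K$ are linearly independent, and some vectors $h(R_i,y_i)$ form a basis.

The map $(\theta_i)\mapsto\sum_i h(\theta_iR_i,y_i)$ has invertible derivative at $(1,\dots,1)$. Indeed, its Jacobian is the basis matrix with row $K$ multiplied by $v(K)$. So $\Omega$ is nonempty. Scaling all vertex weights preserves $\Omega$, and scaling them down approaches $0$. ∎

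In a placement, each component of $U-u$ is a branch, with the neighbors of $u$ marked. For an option $N$, define its *gain*
$$g_N(h)=\sum_{\substack{\text{placements}\\ \text{with role}\,\subseteq N}}\ \prod_{K\text{ component of }U-u}h_K .$$
Suppose a vertex has branch vector $h$ and keeps only its edges to colors in $N$. Then $g_N(h)$ is the contribution, per unit weight, of the homomorphisms using that vertex exactly once.

Below, $R$ will contain a copy of $M$, and attachments to $R$ will be vectors $y\in(0,1)^S$, supported on the set $S$ in that copy. Every placement then contributes positively. In particular, $g_N(h(R,y))$ increases strictly with the option $N$. Its derivative in $y_j$ is positive for $j\in N$ and zero otherwise.

A *profile* is a pair $\xi=(y,h)$. Given options $N_1,N_2$, put
$$\operatorname{sgn}(D)=\mathbf 1[D\subseteq N_1]-\mathbf 1[D\subseteq N_2].$$
In a double placement, a component of $U-u-v$ is adjacent only to $u$, only to $v$, or to both. In the last case we call it *middle*. There is a middle component because $U$ is connected. For profiles $\xi=(y,h)$ and $\xi'=(y',h')$, define
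$$Q_\theta(\xi,\xi')=\sum_{(U,u,v,\varphi)}\operatorname{sgn}(D_u)\operatorname{sgn}(D_v)\prod_{K\text{ only at }u}h_K\prod_{K\text{ only at }v}h'_K\prod_{K\text{ middle}}\theta^{v(K)}m_K(y,y').\tag{5.1}$$
Here $m_K(y,y')$ is the weighted count of color-preserving homomorphisms $K\to R$, with factors $y$ at the neighbors of $u$ and $y'$ at the neighbors of $v$.

The function $Q_\theta$ is symmetric. It is the interaction between two vertices that choose between $N_1$ and $N_2$ and share only the region $\theta R$. We write $Q=Q_1$.

### 5.3. A tie with negative interaction

**Lemma 5.3.** *There are a region $R$ containing $M$, distinct options $N_1,N_2$, and $y\in(0,1)^S$ such that the profile $\xi=(y,h)$ with $h=h(R,y)$ satisfies*
$$g_{N_1}(h)=g_{N_2}(h)>g_N(h)\ \text{ for all other options }N,\qquad Q(\xi,\xi)<0.\tag{5.2}$$

*Proof.* Let $R_0$ be $M$ with weight $1$ on its edges and on $S$, and weight $\eta_0$ on its other vertices. Let $p$ be a nonnegative vector indexed by options. *Adding $(p,y)$* means adding, for each option $N$, a vertex of weight $p_N$ joined to each $j\in N$ with weight $y_j$. We color this vertex by a vertex of $M$ that holds $N$.

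Put $y^0=(\frac12,\dots,\frac12)$, and let $P(p)$ be the value of $\Phi$ after adding $(p,y^0)$ to $R_0$. Let $p$ range over the probability simplex. When $\eta_0=0$, Lemma 5.1(1) says that $P$ vanishes at every vertex $e_N$ of the simplex but not everywhere. Fix $\eta_0>0$ so small that no $e_N$ maximizes $P$, and let $p^*$ be a maximizer. As $P$ is a polynomial, every sufficiently small $\sigma>0$ satisfies
$$P((1-\sigma)p^*+\sigma e_N)<P(p^*)\quad\text{for all }N.\tag{5.3}$$

Add both $((1-\sigma)p^*,y^0)$ and $(\sigma q,y)$ to $R_0$, and let $\Psi(q,y)$ be the resulting value of $\Phi$. Maximize
$$\Psi(q,y)-A\|y-y^0\|^2$$
over $q$ in the simplex and $y\in[\frac14,\frac34]^S$. For large $A$, the maximizing $y$ is close to $y^0$, and by (5.3) the maximizing $q$ is not a vertex. Let $R$ be the region at this maximum.

Since $\partial\Psi/\partial q_N=\sigma g_N(h(R,y))$, all options in the support of $q$ have maximum gain. Call the options of maximum gain *tied*. There are at least two, and they form an antichain.

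Fix $N_1$ in the support of $q$. Let $N$ be another tied option, let $j\in N\setminus N_1$, and put $d=e_N-e_{N_1}$. The mixed derivative of $\Psi$ in the directions $d$ and $y_j$ satisfies
$$\Psi_{dj}\ge c\sigma-O(\sigma^2).$$
The first term comes from the dependence of $g_N$ on the attachment, and $c>0$ depends only on $R_0$. The second comes from the dependence of $R$ on $y$, which affects vertices of total weight $\sigma$. Thus $\Psi_{dj}\ne0$ if $\sigma$ was chosen small enough.

For each real $z$, the direction $(d,ze_j)$ is feasible and has zero first derivative. Maximality gives
$$\Psi_{dd}+2z\Psi_{dj}+z^2(\Psi_{jj}-2A)\le0\quad\text{for all }z,$$
which forces $\Psi_{dd}<0$. But $\Psi_{dd}=\sigma^2Q(\xi,\xi)$, with $Q$ formed from the pair $N_1,N$.

It remains to remove the extra ties. Keep $R$ fixed and vary only the attachment. The gradient of $g_N$ with respect to $y$ is nonnegative and has support exactly $N$. Since the tied options form an antichain, their gradients are distinct vertices of their convex hull. Choose an edge of this hull at the gradient of $g_{N_1}$, and let its other end correspond to $N_2$.

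Move $y$ a small distance $\tau$ in a direction exposing that edge. The other tied options fall behind by at least a constant times $\tau$, while $g_{N_1}-g_{N_2}=O(\tau^2)$. Changing one coordinate in $N_1\setminus N_2$ by $O(\tau^2)$ restores equality. All strict inequalities persist. ∎

Fix $R,N_1,N_2$ from this lemma. Call a profile $(y,h)$ *balanced* if $y\in(0,1)^S$, $h-h(R,y)\in\Omega$, and (5.2) holds. Balanced profiles exist: add a small vector from $\Omega$ to $h(R,y)$, and restore the tie by adjusting a coordinate of $y$ in $N_1\setminus N_2$.

### 5.4. Two profiles

The next lemma is what prevents fractional choices.

**Lemma 5.4.** *There are balanced profiles $\xi_1,\xi_2$ such that, with $Q_{\alpha\beta}=Q(\xi_\alpha,\xi_\beta)$,*
$$Q_{12}<0,\qquad Q_{12}^2>Q_{11}Q_{22}.$$
*Moreover, for all small $\theta>0$, the numbers $Q_\theta(\xi_1,\xi_1)$ and $Q_\theta(\xi_1,\xi_2)$ are nonzero and have the same sign.*

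*Proof.* Put $g=g_{N_1}-g_{N_2}$. Choose a branch $K^*$ of largest order $s^*$ such that $\partial g/\partial h_{K^*}\ne0$ at some balanced profile $\xi^0$. Such a branch exists. Indeed, take a placement whose role lies in $N_1$ and meets $N_1\setminus N_2$. A branch of it with a mark in $N_1\setminus N_2$ has positive derivative.

For a term of (5.1), let $s$ be the order of the component of $U-u$ containing $v$. Let $s'$ be the order of the component of $U-v$ containing $u$.

**Claim.** *For two balanced profiles, (5.1) is unchanged if we keep only the terms with $s,s'\le s^*$.*

For each held set $D$, fix a vertex $c(D)$ of $M$ holding it. In a term with $\operatorname{sgn}(D_v)\ne0$, give $v$ the color $c(D_v)$. This identifies such terms with placements at $u$ together with an unmarked vertex $v$ of one branch $K$, subject to conditions depending only on the pair $(K,v)$.

The middle components and the components only at $v$ are exactly the components of $K-v$. Their weights depend on the placement only through $(K,v)$. So does $s'$, since all members of $\mathcal T$ have order $t$. The remaining factors are $\operatorname{sgn}(D_u)$ and the counts of the other branches at $u$. The terms with fixed $(s,s')$ therefore sum to
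$$\sum_{v(K)=s}\frac{\partial g}{\partial h_K}(h)\,b_K$$
for suitable numbers $b_K$. This vanishes if $s>s^*$. By symmetry, the sum also vanishes if $s'>s^*$. This proves the claim.

The retained terms involve neither $h_{K^*}$ nor $h'_{K^*}$, because a component only at $u$ has order less than $s'$, and one only at $v$ has order less than $s$. We can therefore use this coordinate to restore ties without affecting interactions.

For $\lambda=(\lambda_1,\lambda_2)$ near $(1,1)$, modify $\xi^0$ as follows. For $\alpha=1,2$, multiply $y_j$ by $\lambda_\alpha$ when $j\in N_\alpha\setminus N_{3-\alpha}$. Multiply each $h_K$ by $\lambda_\alpha$ once for every mark with such a color. Then adjust $h_{K^*}$ to make $g=0$, using the implicit function theorem. This gives balanced profiles $\xi^\lambda$ depending continuously on $\lambda$. By the claim,
$$Q_\theta(\xi^\lambda,\xi^{\lambda'})=\sum_i a_i\,\theta^{k_i}f_i(\lambda)\tilde f_i(\lambda').\tag{5.4}$$
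Here $a_i>0$ and $k_i\ge1$, and each $f_i,\tilde f_i$ has the form $\lambda_1^\ell$ or $-\lambda_2^\ell$ with $\ell\ge1$. The sum is nonempty because $Q(\xi^0,\xi^0)<0$.

Let $k_0=\min_i k_i$. At $\lambda'=\lambda$, the coefficient of $\theta^{k_0}$ is a nonzero polynomial in $\lambda$. There is no cancellation, since its pure powers have positive coefficients and its mixed monomials have negative ones. Choose $\lambda$ near $(1,1)$ where this polynomial does not vanish. Put $\lambda'=\lambda+(\tau,-\tau)$, $\xi_1=\xi^\lambda$ and $\xi_2=\xi^{\lambda'}$.

For small $\tau>0$, continuity gives $Q_{12}<0$ and the assertion about $Q_\theta$. Every $f_i$ and $\tilde f_i$ increases strictly from $\lambda$ to $\lambda'$, so
$$Q_{11}+Q_{22}-2Q_{12}=\sum_i a_i\bigl(f_i(\lambda')-f_i(\lambda)\bigr)\bigl(\tilde f_i(\lambda')-\tilde f_i(\lambda)\bigr)>0.$$
As $Q_{11},Q_{22}<0$, this implies $|Q_{12}|>\sqrt{Q_{11}Q_{22}}$. ∎

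### 5.5. The construction

Let $(G,m)$ be an instance of Lemma 3.2(2), and orient the edges of $G$ arbitrarily. We choose constants $\theta,1/k,\eta,\delta,\rho$ in this order, each sufficiently small and independent of $G$. Once $\theta$ is fixed, implicit constants may depend on it.

Write $\xi_\alpha=(y_\alpha,h_\alpha)$ and $\mu_\alpha=|Q_{\alpha\alpha}|^{-1/2}$. Put $\beta=1$ if $Q_\theta(\xi_1,\xi_1)<0$, and $\beta=2$ otherwise. Build a weighted graph $W$ in four steps.

1. For each $i\in V(G)$, take a copy $R_i$ of $R$. For $\alpha=1,2$, attach to it by $y_\alpha$ a set $X_{i\alpha}$ of $k$ light vertices, each of weight $\delta\mu_\alpha/k$.
2. For each arc $ij$, take a copy of $\theta R$. Attach $X_{i1}$ to it by $y_1$, and $X_{j\beta}$ by $y_\beta$.
3. Attach each $x\in X_{i\alpha}$ to a private region, chosen so that its total branch vector is $h_\alpha$. This is possible because $h_\alpha-h(R,y_\alpha)-d\,h(\theta R,y_\alpha)\in\Omega$ for $0\le d\le\Delta$ and small $\theta$.
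4. Call two regions *close* if they are attached to light vertices of equal or adjacent vertices of $G$. Whenever two nonadjacent vertices lie in close regions, possibly the same region, and have adjacent colors, join them by a *link* of weight $\eta$.

The regions and links form the *base*, which is still colored by $M$. The light vertices are pairwise nonadjacent, and $W$ has bounded degree.

Given numbers $\pi_x\in[0,1]$, form $W_\pi$ by splitting each light vertex $x$ into two, in the proportions $\pi_x$ and $1-\pi_x$. The first keeps its edges to colors in $N_1$, and the second keeps its edges to colors in $N_2$. Since options are held, $W_\pi\to M$. Let $p_{i\alpha}$ be the average of $\pi_x$ over $X_{i\alpha}$.

Let $g_I^x$ be the actual gain of $x$ in $W$ when it keeps only its edges to colors in $I$. It counts homomorphisms that use $x$ once and use no other light vertex.

**Lemma 5.5.** *One can change one edge weight at each light vertex by $O_k(\eta+\delta)$ so that $g^x_{N_1}-g^x_{N_2}=O(\delta)$ and, uniformly in $\pi$,*
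$$\Phi(W_\pi)=C_G+\delta^2f(\pi)+\bigl(O(1/k)+O_k(\eta+\delta)\bigr)\delta^2n.$$
*Here $C_G$ is independent of $\pi$, and $\max f=\kappa\operatorname{cut}(G)$ for a constant $\kappa=\kappa(\theta)>0$. The maximum is attained by a $0/1$ assignment. The assignment $\pi^0$ with all $p_{i1}=1$ and $p_{i2}=0$ has $f(\pi^0)=0$.*

*Proof.* Classify homomorphisms by the number of vertices of $U$ sent to light vertices. Those with none contribute a constant. Those with one contribute a constant plus
$$\sum_xw(x)\pi_x\bigl(g^x_{N_1}-g^x_{N_2}\bigr).\tag{5.5}$$
Those with at least three contribute $O_k(\delta^3n)$.

For those with two, ignore the links and the proposed changes, at a cost of $O_k(\eta+\delta)\delta^2n$. Every middle component must then lie in a region shared by the two light vertices. The contribution is an affine function of $\pi$ plus
$$\tfrac12\sum_{x,x'}w(x)w(x')Q(x,x')\pi_x\pi_{x'},$$
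where the coefficients are as follows.

- For distinct $x\in X_{i\alpha}$ and $x'\in X_{i\alpha'}$, we have $Q(x,x')=Q_{\alpha\alpha'}+O(\theta)$. This depends only on $i,\alpha,\alpha'$, and the error is zero if $\alpha\ne\alpha'$.
- For $x\in X_{i1}$ and $x'\in X_{j\beta}$ with $ij$ an arc, $Q(x,x')=Q_\theta(\xi_1,\xi_\beta)$.
- All other distinct pairs have coefficient zero.

For $x=x'$ the private region also matters. Ignoring its effect on middle components costs $O(\delta^2n/k)$ in total.

Put $q_j=p_{j1}$ if $\beta=1$, and $q_j=1-p_{j2}$ if $\beta=2$. Up to affine terms, the quadratic expression above is $\delta^2f$, where
$$\begin{aligned}f={}&\kappa\sum_{ij\text{ arc}}\bigl(p_{i1}(1-q_j)+(1-p_{i1})q_j\bigr)\\&-\sum_i\Bigl(a(p_{i1}+p_{i2}-1)^2+\sum_{\alpha=1}^2b_{i\alpha}\,p_{i\alpha}(1-p_{i\alpha})\Bigr)\end{aligned}$$
and
$$\kappa=\tfrac12\mu_1\mu_\beta|Q_\theta(\xi_1,\xi_\beta)|,\qquad a=\tfrac12\mu_1\mu_2|Q_{12}|,\qquad b_{i\alpha}=a-\tfrac12+O(\theta).$$
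The choice of $\beta$ gives the required sign on the arcs. By Lemma 5.4, $a>\frac12$ and $0<\kappa=O(\theta)$.

To match the linear terms as well, we must give each difference in (5.5) a prescribed value of size $O(\delta)$. Its present value is $O_k(\eta)$, since the profiles are balanced. Vary the weight of the edge from $x$ to a vertex of $N_1\setminus N_2$ in the copy of $M$ in $R_i$. This changes the difference at a rate bounded away from zero and affects no other gain. A change of size $O_k(\eta+\delta)$ therefore suffices.

The term subtracted at $i$ is at least a constant times the distance from $(p_{i1},p_{i2})$ to $\{(1,0),(0,1)\}$. For small $\theta$, rounding each pair to the nearer of these points cannot decrease $f$. At such points $f$ is $\kappa$ times the size of the corresponding cut. ∎

From now on $W$ includes these changes. Each weight depends only on a bounded neighborhood in the oriented graph $G$, so all weights come from a fixed finite set. For small $\eta$ and $\delta$, the gains of $N_1,N_2$ at each light vertex still exceed those of all other options by a positive constant.

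To obtain $Z$, replace each vertex $x$ of $W$ by a cluster of $\lfloor n_0w(x)\rfloor$ vertices. Replace each edge of weight $p$ by a $(p,\rho)$-uniform bipartite graph. Here $n_0$ is a constant so large that these graphs exist and the relative rounding errors are at most $\rho$. A fixed finite table describes all the pieces, so $Z$ can be built in polynomial time.

### 5.6. Finishing the proof

The *value* of $J\subseteq Z(b)$ is $\Phi(J)/(n_0b)^t$. A *pattern* is a homomorphism $U\to W$, and there are $O(n)$ patterns. The *density* of a pattern in $J$ is the probability that independent uniform vertices from the prescribed clusters give a homomorphism into $J$.

Suppose each light vertex $z$ of $Z(b)$ chooses $N(z)\in\{N_1,N_2\}$ and keeps only its edges to those colors. Call the resulting graph $Z_\pi$, where $\pi_x$ is the proportion of the cluster of $x$ choosing $N_1$. Then $Z_\pi\in\mathcal C$, and by Lemma 3.3 its value is $\Phi(W_\pi)+O(\rho n)$. Constants multiplying $\rho$ may depend on all earlier parameters.

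**Lemma 5.6.** *If a spanning subgraph $J\subseteq Z(b)$ receives no homomorphism from a member of $\mathcal O$, then its value is at most*
$$\max_\pi\Phi(W_\pi)+O_k(\eta+\delta)\delta^2n+O(\rho n).$$

*Proof.* The positive constants $c,C$ below may depend on $\theta,k,\eta$, but not on $\delta,\rho,G,b$.

For each base edge of $W$, take the proportion of pairs between its clusters that are edges of $Z(b)$ but not of $J$. Let $\omega$ be the sum of these proportions. For a light vertex $x$ of $W$ belonging to $i\in V(G)$, let $\omega_x$ be the sum over base edges whose ends lie in regions close to $R_i$. Then $\sum_x\omega_x\le C\omega$.

*Choosing options.* Let $z$ lie in the cluster of $x$. For a neighbor $Y$ of $x$ in $W$, let $d(z,Y)$ be the proportion of its cluster adjacent to $z$ in $J$. For $j\in S$, put
$$p_j(z)=\max_{Y\text{ of color }j}\min\{1,\ d(z,Y)/w(xY)\}.$$
Include each $j$ independently in a random set $I(z)$ with probability $p_j(z)$. Let $I^\circ(z)$ be the union of the roles contained in $I(z)$.

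Let $N(z)$ be the likelier of $N_1,N_2$ as a value of $I^\circ(z)$, and put $r(z)=\Pr[I^\circ(z)\notin\{N_1,N_2\}]$. Lemma 3.4 gives
$$\Pr[I^\circ(z)\ne N(z)]\le4r(z).\tag{5.6}$$
Let $r_x$ be the average of $r(z)$ over the cluster of $x$. We compare $J$ with the resulting graph $Z_\pi$.

First, if $I$ is a union of roles but not an option, then
$$\prod_{j\in I}p_j(z)\le C(\omega_x+\rho).\tag{5.7}$$
To see this, choose for each $j\in I$ a random vertex from a cluster attaining $p_j(z)$. Choose the other vertices of $M$ from the clusters of the copy of $M$ in $R_i$. The links ensure that every required pair of clusters has positive density.

By Lemma 3.3, with probability at least $c\prod_{j\in I}p_j(z)-C\rho$, all required edges at $z$ are in $J$ and all required base edges are in $Z(b)$. Since $M+I\not\to J$, one of these base edges is then missing from $J$. That has probability at most $C\omega_x$, proving (5.7).

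We now classify patterns by the number of vertices of $U$ sent to light vertices.

*No light vertex.* Every base edge of $W$ occurs in a pattern inside the base. Indeed, its color pair is covered in $M$, and the other vertices of a covering homomorphism can be sent to a region $R_i$ close to both ends. By Lemma 3.3, $J$ loses at least $c\omega-O(\rho n)$ relative to $Z_\pi$ on these patterns.

*One light vertex.* By uniformity, the average over $z$ of $\max\{0,d(z,Y)-w(xY)\}$ is at most $\rho$. Consider a pattern with light vertex $x$ and role $D$. By Lemma 3.3, its density in $J$ is at most the product of its edge weights times the average of $\prod_{j\in D}p_j(z)$, plus $O(\rho)$. These patterns therefore contribute, per unit weight of $x$, at most the average of $\mathbb E\,g^x_{I^\circ(z)}$ plus $O(\rho)$.

The gains of $N_1,N_2$ differ by $O(\delta)$, and the other options are worse by a constant. Together with (5.6) and (5.7), this yields
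$$\mathbb E\,g^x_{I^\circ(z)}\le g^x_{N(z)}-(c-C\delta)r(z)+C(\omega_x+\rho).$$
Thus the excess of $J$ over $Z_\pi$ on these patterns is at most
$$-c\delta\sum_xr_x+C\delta\omega+O(\rho n).$$

*Two light vertices.* Patterns using a link contribute $O_k(\eta)\delta^2n$. Consider any other pattern, sending $u,v$ to $x,x'$, and let $\varphi$ be the associated double placement. Since there is a middle component, $x$ and $x'$ share a region. All regions attached to them are therefore pairwise close.

Suppose $D_u$ is not a role. Sample the pattern, and select representatives for vertices of $M_\varphi$ as follows:

- for $j\in D_0$, the image of a common neighbor of $u,v$ with color $j$;
- for $j\in D_u\setminus D_0$, the image of a neighbor of $u$ with color $j$;
- for each twin $j'$, the image of a neighbor of $v$ with color $j$.

These come from distinct vertices of $U$. Sample the remaining base vertices of $M_\varphi$ from the copy of $M$ in $R_i$, where $x$ belongs to $i$. If the pattern has density $p$ in $J$, then the required edges at the two light vertices lie in $J$ with probability at least $p$. By Lemma 3.3, with probability at least $cp-C\rho$, all required base edges also lie in $Z(b)$. As $M_\varphi\not\to J$, we obtain $p\le C(\omega_x+\rho)$. The case where $D_v$ is not a role is symmetric.

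Now suppose both are roles. A homomorphism sending $u,v$ to $z,z'$ also maps into $Z_\pi$ unless $D_u\not\subseteq N(z)$ or $D_v\not\subseteq N(z')$. In the first case, the chance that the required edges at $z$ are present is at most
$$\prod_{j\in D_u}p_j(z)=\Pr[D_u\subseteq I^\circ(z)]\le4r(z).$$
The second case is the same. The total excess on patterns with two light vertices is therefore at most
$$C\delta^2\Bigl(\omega+\sum_xr_x\Bigr)+O_k(\eta)\delta^2n+O(\rho n).$$

*At least three light vertices.* These contribute $O_k(\delta^3n)$.

For small $\delta$, the sum of all the terms involving $\omega$ and $r_x$ is nonpositive. The lemma follows. ∎

Choose $k,\eta,\delta,\rho$ so that the errors in Lemma 5.5, Lemma 5.6 and the estimate for $Z_\pi$ total at most $\gamma\kappa\delta^2n/6$. Compute the value $L_0$ of $Z_{\pi^0}\subseteq Z$.

If $\operatorname{cut}(G)\ge m$, some spanning subgraph of $Z$ in $\mathcal C$ has value at least
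$$L_0+\kappa\delta^2(m-\gamma n/3).$$
If $\operatorname{cut}(G)\le m-\gamma n$, every graph in Lemma 5.6 has value at most
$$L_0+\kappa\delta^2(m-2\gamma n/3).$$
A rational threshold between these bounds gives the gap required in Definition 2.1. This proves Theorem 2.3, and with it Theorem 1.2. ∎

## 6. Concluding remarks

Theorem 1.2 and Lemma 3.1 give a dichotomy. Let $T$ have an edge, let $\mathcal F$ be nonempty, and assume $\mathrm P\ne\mathrm{NP}$. Then $\operatorname{ex}(G,T,\mathcal F)$ can be approximated in polynomial time within $v(G)^{v(T)-\varepsilon}$ for some $\varepsilon>0$ if and only if a member of $\mathcal F$ maps to $T$.

The upper bound in the reduction uses only the finitely many graphs $F_O$, while the lower bound avoids homomorphic images of all members of $\mathcal F$. This is why infinite families need no separate treatment.

The gadgets in Section 5 come from extremal and continuity arguments. They are fixed once $T$ and $\mathcal F$ are fixed, but the proof gives no useful bound on their size. It would be interesting to find small explicit gadgets, and to decide whether the analogous dichotomy holds for uniform hypergraphs.
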